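\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\QCB}{\mathsf{QCB}}
\newcommand{\Equ}{\mathsf{Equ}}
\newcommand{\INNN}{\IN^{\IN^\IN}}
\newcommand{\Nk}[1]{\mathsf{N}\langle#1\rangle}
\newcommand{\Rk}[1]{\mathsf{R}\langle#1\rangle}
\newcommand{\Rak}[1]{\mathsf{R}_\alpha\langle#1\rangle}
\newcommand{\WL}{\mathsf{L}}
\newcommand{\WM}{\mathsf{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nm}[1]{\|#1\|_1}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\real}{\mathtt{real}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}{\noindent\emph{Proof.}}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

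\title{The real field has exactly two Borel representations\\ by continuous functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, up to continuous translation, there are exactly two Borel
representations of the real numbers by Kleene-Kreisel functionals for which the
field operations and limits of fast Cauchy sequences are realisable.
One is the familiar representation by streams. It generates the intensional
hierarchy of functionals over the reals, which by a theorem of M.~Schr\"oder
differs from the extensional hierarchy from level $3$ on.
The other has its names in $\INNN$ and generates exactly the extensional
hierarchy, at every finite type.
Under projective determinacy the classification extends to all projective
representations. Without a definability assumption it is false.
\end{abstract}

\section{Introduction}

A functional programming language can supply the real numbers as a primitive
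datatype, or it can code them by data that it already has.
In the second case the codes, and the total programs acting on them, are modelled
by the Kleene-Kreisel continuous functionals \cite{Kle,Kre}.
These form the spaces $\Nk{0}:=\IN$ and $\Nk{k+1}:=\IN^{\Nk{k}}$ in the cartesian
closed category $\QCB$ of quotients of countably based spaces.
Bauer, Escard\'o and Simpson \cite{BES} associated a hierarchy of total
functionals with each approach: the \emph{extensional} hierarchy with primitive
reals, and the \emph{intensional} hierarchy with streams of signed digits.
They proved that the two agree up to level $2$.
Normann \cite{Nor} reduced agreement at higher levels to a topological property of
the spaces $\Nk{k}$. Schr\"oder \cite{Sch} showed that $\INNN=\Nk{2}$ lacks this
property, so that the hierarchies differ from level $3$ on.

Behind this work lies the question, stated in the introduction of \cite{Nor}, of
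how far the notion of a total continuous functional over the reals depends on the
representation of the reals.
The results above concern a single coding. They leave open whether some other
coding captures the extensional hierarchy, and how many hierarchies can arise.
For codes in the Baire space there is no choice: Hertling \cite{Her} proved that
the effectivity of the field operations, of fast limits and of the order
determines the representation up to equivalence.
But a functional language can also use codes of higher type.

We answer both questions.
First, we construct a representation $\lambda$ of $\IR$ by functionals of type $2$
whose hierarchy is the extensional one \emph{at all finite types}
(Theorem~\ref{th:coincidence}).
Up to equivalence, $\lambda$ is the only representation by Kleene-Kreisel
functionals with this property, and type $2$ cannot be lowered.
So the functionals lost by streams can all be recovered without primitive reals.
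Second, we prove that there is no third possibility (Theorem~\ref{th:main}).
Every representation by Kleene-Kreisel functionals that has a Borel space of names
and realises the field operations and fast limits is equivalent to the stream
representation or to $\lambda$.
Under projective determinacy the same holds for projective spaces of names, which
include all the spaces $\Nk{k}$.
Thus the two hierarchies of \cite{BES} are the only ones that such codings produce.
As in \cite{Nor,Sch}, we study continuous functionals and continuous realisers;
we make no claims about computable ones.

In Section~\ref{sec:L} we define the space $\WL$ of names of $\lambda$ and embed it
into $\INNN$ as a retract.
In Section~\ref{sec:lifting} we show that real-valued functions on subspaces of
Kleene-Kreisel spaces lift to $\WL$.
Section~\ref{sec:game} contains the hardest step. By means of an infinite game we
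show that in these spaces, which are in general neither metrisable nor regular,
every failure of clopen separation is witnessed by a continuous map from the
Polish space $\WM$ of \cite{Sch}.
Section~\ref{sec:main} classifies the representations and shows that a
definability assumption is needed.
In Section~\ref{sec:application} we determine the resulting hierarchies.

\section{Definition of the Polish space $\WL$}
\label{sec:L}

Products, exponentials and subspaces are formed in $\QCB$. In particular a
subspace carries the sequentialisation of the relative topology.
We use the following standard facts \cite{ELS,Sch:survey}.
Qcb-spaces are sequential and hereditarily Lindel\"of, and convergence in
exponentials is continuous convergence.
Every qcb-space has a countable \emph{pseudobase}: a family such that, whenever
$z_i\to z$ and $U\ni z$ is open, some member $P\subseteq U$ contains $z$ and almost
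all $z_i$.

We need two spaces from \cite{Sch}.
The first is a variant of the complete space of Erd\H{o}s \cite{Erd}, namely the
closed subspace
\[
 \WM:=\big\{y\in\ell_1 \,\big|\, y(n)\in\{0,2^{-n},2\cdot2^{-n},\dotsc,1\}
 \text{ for all } n\big\}
\]
of $\ell_1$. The second is the metric fan $\IF=\IN^2\cup\{\infty\}$, in which the
points of $\IN^2$ are isolated and $(u_i,v_i)\to\infty$ means $u_i\to\infty$.

\begin{Proposition}[{\cite[Lemmas 3.1 and 2.2, Section 3.5]{Sch}}]\label{p:M}\quad
\begin{itemize}
\item[(a)] We have $y_i\to y$ in $\WM$ if, and only if, $\nm{y_i}\to\nm{y}$ and, for
 each $n$, $y_i(n)=y(n)$ for almost all $i$.
\item[(b)] No clopen neighbourhood of $0^\omega$ in $\WM$ is contained in
 $\{y \mid \nm{y}<1\}$.
\item[(c)] The spaces $\WM$ and $2^{\IN\times\IF}$ are retracts of $\INNN$.
\end{itemize}
\end{Proposition}

Throughout, $\IQ$ is discrete.
Let $\WL$ be the set of all sequences $x\in\IQ^\IN$ that converge in $\IR$, and let
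$\lambda(x)$ be the limit of $x$. No rate of convergence is prescribed. We put
\[
 d_n(x,x'):=\begin{cases}0&\text{if } x(n)=x'(n)\\
 |x(n)-x'(n)|+2^{-n}&\text{otherwise}\end{cases}
 \qquad\text{and}\qquad d:=\sup_n d_n .
\]
Then $d$ is a complete metric, and the eventually constant sequences are dense.
So $\WL$ is a Polish space and $\lambda\colon\WL\to\IR$ is a continuous surjection.
The next lemma is immediate from the definition of $d$.

\begin{Lemma}\label{l:convL}
We have $x_i\to x$ in $\WL$ if, and only if, (a) and (b) hold:
\begin{itemize}
\item[(a)] For each $n$, $x_i(n)=x(n)$ for almost all $i$.
\item[(b)] For each $\varepsilon>0$ there is some $m$ with
 $|x_i(n)-\lambda(x)|\le\varepsilon$ for all $i,n\ge m$.
\end{itemize}
\end{Lemma}

The following proof adapts the retraction constructed for $\WM$ in
\cite[Section 3]{Sch}.

\begin{Proposition}\label{p:retract}
The space $\WL$ is a retract of $\INNN$.
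\end{Proposition}

\begin{Proof}
Both factors of $Y:=\IQ^\IN\times2^{\IN\times\IF}$ are retracts of $\INNN$, and
$\INNN$ is homeomorphic to its square. So it suffices to retract $Y$ onto a copy of $\WL$.
For $x\in\IQ^\IN$ define $t_x\colon\IN\times\IF\to\{0,1\}$ by $t_x(k,\infty):=0$ and
\[
 t_x(k,u,v)=0\iff|x(u)-x(u+v)|\le2^{-k}.
\]
By Lemma~\ref{l:convL}, $(x,k,w)\mapsto t_x(k,w)$ is continuous on
$\WL\times\IN\times\IF$. Hence $e(x):=(x,t_x)$ defines a continuous map $\WL\to Y$.

Let $C_m$ consist of all $(x,h)\in Y$ such that $h$ and $t_x$ agree at $(k,\infty)$
and at $(k,u,v)$ for all $k,u,v\le m$. These sets are clopen and decreasing.
Put $r(x,h)(m):=x(\mu)$, where $\mu$ is the largest number $\le m$ with
$(x,h)\in C_\mu$, and $\mu:=0$ if there is none.
Each coordinate of $r$ is locally constant, and $r\circ e=\id$.
If $(x,h)\notin C_m$ for some $m$, then $r(x,h)$ is eventually constant and $r$ is
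constant near $(x,h)$.

Now let $(x_i,h_i)\to(x,h)\in\bigcap_mC_m$, so that $r(x,h)=x$. Fix $k$.
By continuous convergence and $h(k,\infty)=0$, there is some $c\ge k$ such that
$h(k,c,v)=h_i(k,c,v)=0$ for all $v$ and almost all $i$, uniformly in $v$.
Then $|x(m)-x(c)|\le2^{-k}$ for all $m\ge c$. As $k$ is arbitrary, $x\in\WL$.
For large $i$ we also have $(x_i,h_i)\in C_c$ and $x_i(c)=x(c)$.
For such $i$ and all $m\ge c$ we get $r(x_i,h_i)(m)=x_i(\mu)$, where $\mu\ge c$ and
$(x_i,h_i)\in C_\mu$. Hence $t_{x_i}(k,c,\mu-c)=0$, and therefore
\[
 |r(x_i,h_i)(m)-\lambda(x)|\le|x_i(\mu)-x_i(c)|+|x(c)-\lambda(x)|\le2\cdot2^{-k}.
\]
Thus $r$ maps into $\WL$, and it is continuous by Lemma~\ref{l:convL}.
\end{Proof}

\section{Lifting real-valued functions to $\WL$}
\label{sec:lifting}

Following \cite{Sch:QZ}, we call a qcb-space a \emph{QZ-space}
(quasi-zero-dimensional) if it is the sequentialisation of a zero-dimensional
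Hausdorff space.
Subspaces, countable products and the compact-open topology preserve
zero-dimensionality. So the QZ-spaces are closed under subspaces, countable
products and exponentials. They include all subspaces of the spaces $\Nk{k}$, in
particular $\WM$ and $\WL$.

For non-empty sets $S_i$ we write $S_i\to z$ if every neighbourhood of $z$ includes
almost all $S_i$. The next lemma is a standard pseudobase argument.

\begin{Lemma}\label{l:pseudobase}
Let $Z$ be a QZ-space and $a\in Z$. There is a family $\cP=\{P_m\mid m\in\IN\}$ of
non-empty sets with $P_0=\{a\}$ and the following properties.
\begin{itemize}
\item[(a)] $\cP$ contains $Z$ and is closed under binary unions and non-empty binary
 intersections.
\item[(b)] Each $P_m$ is the intersection of a decreasing sequence $(C_{m,n})_n$ of
 clopen sets.
\item[(c)] If $S_i\to z$ and $U\ni z$ is open, then some $P\in\cP$ with
 $z\in P\subseteq U$ includes almost all $S_i$.
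\end{itemize}
\end{Lemma}

\begin{Proof}
Let $\mathcal T$ be a zero-dimensional Hausdorff topology with sequentialisation
$Z$. Take the $\mathcal T$-closures of the non-empty members of a countable
pseudobase, add $\{a\}$ and $Z$, and close under the operations in (a).
The hereditary Lindel\"of property gives (b).

For (c), assume first that $S_i=\{z_i\}$. Among the members of $\cP$ containing $z$
and almost all $z_i$, choose a decreasing sequence $(Q_j)_j$ such that each of these
members includes some $Q_j$. Every $\mathcal T$-clopen neighbourhood of $z$ includes
some $Q_j$. Points $w_j\in Q_j\setminus U$ would therefore converge to $z$ in
$\mathcal T$, hence in $Z$, which is absurd. So some $Q_j$ lies in $U$.

In general, choose an increasing sequence $(Q'_j)_j$ that is cofinal among the
$P\in\cP$ with $z\in P\subseteq U$. If no $Q'_j$ included almost all $S_i$, we could
pick $w_j\in S_{i_j}\setminus Q'_j$ with $i_0<i_1<\dotsb$. Then $w_j\to z$,
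contradicting the first case.
\end{Proof}

For the spaces $\Nk{k}$, finite approximations of the following kind go back to
Grilliot; see \cite[Section 3]{Nor} and compare the Approximation Lemma stated there.

\begin{Lemma}\label{l:approx}
For every non-empty QZ-space $Z$ there are locally constant maps $p_n\colon Z\to Z$
with the following property. If $z_i\to z$ and $U\ni z$ is open, then there is some
$m$ with $p_n(z_i)\in U$ for all $i,n\ge m$.
\end{Lemma}

\begin{Proof}
Given $z$ and $n$, go through $m=0,\dotsc,n$. Select $m$ if $z\in C_{m,n}$ and $P_m$
meets the intersection of the sets $P_{m'}$ selected so far.
Let $p_n(z)$ be a point in the intersection of all selected sets, chosen to depend
only on that intersection. Then $p_n$ is locally constant.

Let $z_i\to z\in U$. Choose $P_j\subseteq U$ containing $z$ and almost all $z_i$.
If $m<j$ and $z\notin P_m$, then $z\notin C_{m,n_0}$ for some $n_0$, and so
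$z_i\notin C_{m,n}$ for all large $i$ and $n$.
Hence, for large $i$ and $n$, every set selected before step $j$ in the definition of
$p_n(z_i)$ contains $z$. So $j$ is selected and $p_n(z_i)\in P_j$.
\end{Proof}

A map $f\colon Z\to X$ \emph{lifts along} $\alpha\colon A\to X$ if
$f=\alpha\circ\tilde f$ for some continuous $\tilde f\colon Z\to A$.

\begin{Proposition}\label{p:lifting}
Every continuous function $f$ from a QZ-space to $\IR$ lifts along $\lambda$.
\end{Proposition}

\begin{Proof}
Put $\tilde f(z)(n):=2^{-n}\lfloor2^nf(p_n(z))\rfloor$.
As $p_n(z)\to z$, we have $\tilde f(z)\in\WL$ and $\lambda\tilde f=f$.
For $z_i\to z$, Lemma~\ref{l:approx} yields both conditions of Lemma~\ref{l:convL}.
\end{Proof}

\section{Mapping $\WM$ into a QZ-space}
\label{sec:game}

Fix a QZ-space $Z$, a point $a\in Z$ and a non-empty set $B\subseteq Z\setminus\{a\}$.
Take $\cP$ and $(p_n)_n$ from Lemmas~\ref{l:pseudobase} and~\ref{l:approx}.
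We use a game to decide whether a clopen set separates $a$ from $B$. This follows the
tradition of game proofs of Hurewicz-type dichotomies, see \cite[Section 21]{Kec}.

For non-empty $S\subseteq Z$ and $k\in\IN$ we put
\[
 T_k(S):=\{m<k\mid S\subseteq P_m\}\qquad\text{and}\qquad
 [S]_k:=\textstyle\bigcap_{m\in T_k(S)}P_m\in\cP,
\]
where the empty intersection is $Z$.

\begin{Lemma}\label{l:hull}
Let $S_i\to z$.
\begin{itemize}
\item[(a)] If $k_i\to\infty$, then $[S_i]_{k_i}\to z$.
\item[(b)] For each $k$ we have $z\in[S_i]_k$ for almost all $i$.
\end{itemize}
\end{Lemma}

\begin{Proof}
Part (a) follows from Lemma~\ref{l:pseudobase}(c). For (b), note that a closed set
$P_m$ with $z\notin P_m$ is disjoint from almost all $S_i$.
\end{Proof}

\subsection{The chain game}

Round $k$ of the game starts at a \emph{position} $K_k\in\cP$, where $K_0:=\{a\}$.
Player~I plays a \emph{chain} $H_1,\dotsc,H_l\in\cP$ with $l\ge1$. Writing $H_0:=K_k$,
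we require
\[
 H_{j-1}\cap H_j\neq\emptyset\quad(1\le j\le l)\qquad\text{and}\qquad
 H_l\cap B\neq\emptyset .
\]
Player~II picks some $j\in\{1,\dotsc,l\}$. The \emph{record} of the round is
$E_k:=H_j$, and the next position is $K_{k+1}:=H_{j-1}\cap H_j$.
Player~I wins if $(E_k)_k$ converges to a point of $Z$; otherwise II wins.
Player~I can always move, as $Z\in\cP$. All moves are coded by natural numbers.

Recall that a partial continuous surjection $\delta$ from $\IN^\IN$ onto $Z$ is
\emph{admissible} if every continuous map from a subspace of $\IN^\IN$ to $Z$ lifts
along it. We call $Z$ \emph{Borel} or \emph{projective} if it has such a $\delta$ with
Borel or projective domain, respectively (cf.\ \cite{SS}).
Borel subspaces of Polish spaces are Borel.
The spaces $\Nk{k}$ are projective \cite{SS}, and so is every subspace of $\Nk{k}$
whose set of associates is projective.
We write PD for the axiom of projective determinacy.

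\begin{Lemma}\label{l:determined}
If $Z$ is Borel, or if $Z$ is projective and PD holds, then one of the players has a
winning strategy.
\end{Lemma}

\begin{Proof}
Let $D$ be the set of all $q\in\IN^\IN$ for which $(P_{q(k)})_k$ is decreasing and
convergent. The limit lies in every $P_{q(k)}$ and so depends continuously on $q$.
Hence it equals $\delta(g(q))$ for a continuous $g\colon D\to\mathrm{dom}(\delta)$.

Let $t$ be a word of length $l\ge1$ coding a decreasing sequence.
Each $z\in P_{t(l-1)}$ is the limit belonging to some $q\in D$ that extends $t$:
continue with the sets $P_{t(l-1)}\cap[\{z\}]_k$.
Let $\bar g(t)$ be the longest word of length at most $l$ that is a prefix of $g(q)$
for all $q\in D$ extending $t$.
Then every point of $P_{t(l-1)}$ has a $\delta$-name extending $\bar g(t)$.
By the continuity of $g$ and $\delta$, a code $q$ of a decreasing sequence lies in $D$
if, and only if, the union of the words $\bar g(q|l)$ is an element of
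$\mathrm{dom}(\delta)$. So $D$ is Borel or projective, respectively.

By Lemma~\ref{l:pseudobase}(c), $(E_k)_k$ converges if, and only if, the decreasing
sequence
\[
 E^n:=\textstyle\bigcap\{P_m\mid m<n,\ E_k\subseteq P_m\text{ for almost all }k\}
\]
does. This sequence is a Borel function of the play.
Now apply Martin's theorem that Borel games are determined
\cite[Theorem 20.5]{Kec}, or PD.
\end{Proof}

\subsection{Winning strategies for player I}

\begin{Proposition}\label{p:I}
If player I has a winning strategy, then there is a continuous $\phi\colon\WM\to Z$
with $\phi(0^\omega)=a$ and $\phi(y)\in B$ whenever $\nm{y}\ge1$.
\end{Proposition}

\begin{Proof}
We let a point $y\in\WM$ play as II, spending its coordinates on permission to leave
the sets $P_m$.
For each $m$ there is a list of \emph{fees} $2^{-m-i-3}$, $i\in\IN$. They are paid in
order, possibly in instalments, and the first one not yet paid in full is
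\emph{current}. All fees together add up to $1/2$.

The run on $y$ proceeds in stages $n=0,1,\dotsc$.
Stage $n$ starts with the budget $y(n)$ and the set $W:=\{0,\dotsc,n\}$, and performs
the following step. The strategy supplies a chain $H_1,\dotsc,H_l$.
\begin{enumerate}
\item If $H_j\subseteq P_m$ for all $j\ge1$ and $m\in W$, the run stops. We let
 $\phi(y)$ be a point of $H_l\cap B$, chosen to depend only on $H_l$.
\item Otherwise let $j\ge1$ be least such that $H_j\not\subseteq P_m$ for some
 $m\in W$, and take the least such $m$. Player~II picks $j$.
 If the budget covers the amount outstanding on the current fee for $m$, we pay that
 amount, delete $m$ from $W$ and repeat the step.
 If not, we pay the whole remaining budget towards that fee and end the stage.
\end{enumerate}
Each stage is finite, because $W$ shrinks with each repetition.
If the run never stops, it produces an infinite play, and we let $\phi(y)$ be the
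limit of its records. In this case every budget is spent completely, so
$\nm{y}\le1/2$. Hence $\nm{y}\ge1$ implies $\phi(y)\in B$.

We observe the following.
\begin{itemize}
\item[$(*)$] Suppose that the position at the start of a stage $n\ge m$ lies in $P_m$,
 and that no fee for $m$ is completed afterwards. Then $\phi(y)\in P_m$.
\end{itemize}
Indeed, $m$ is never deleted from $W$ again. So by the minimality of $j$ all later
positions lie in $P_m$. If the run stops, then $\phi(y)\in H_l\subseteq P_m$.
If not, almost all records meet the closed set $P_m$, and their limit lies in $P_m$.
For $y=0^\omega$ and $m=n=0$, $(*)$ gives $\phi(0^\omega)=a$.

It remains to prove continuity at $y$. If the run on $y$ stops in stage $n$, then
$\phi$ is constant on the open set of points agreeing with $y$ up to $n$.
Otherwise let $U\ni\phi(y)$ be open. There are $m$ and $k_0$ with
$E_k\subseteq P_m\subseteq U$ for all $k\ge k_0$.
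Payments for $m$ are made only in rounds whose record is not included in $P_m$.
So from round $k_0$ on, a fixed amount $\eta>0$ remains outstanding on the current fee
for $m$.
Choose a stage $n\ge m$ that starts after round $k_0$ and satisfies
$\sum_{i\ge n}y(i)<\eta$. Its initial position lies in the preceding record, hence in
$P_m$. The points $y'$ that agree with $y$ below $n$ and satisfy
$\sum_{i\ge n}y'(i)<\eta$ form a neighbourhood of $y$.
By $(*)$, $\phi$ maps it into $P_m\subseteq U$.
\end{Proof}

\subsection{Winning strategies for player II}

Fix a winning strategy for II. A \emph{history} $\Pi$ is a finite sequence of complete
rounds in which II has followed it. We write $|\Pi|$ for the number of rounds and
$K_\Pi$ for the position reached.

\begin{Lemma}\label{l:region}
For every history $\Pi$ there is a set $R_\Pi$ with
$K_\Pi\subseteq R_\Pi\subseteq Z\setminus B$ and the following property.
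If $H\in\cP$, $z\in H\cap R_\Pi$ and $H\not\subseteq R_\Pi$, then $\Pi$ can be extended
by one round with record $H$ to a history $\Pi'$ with $z\in K_{\Pi'}$.
\end{Lemma}

\begin{Proof}
Let $Q$ be the set of all pairs $(H_{j-1},H_j)$ such that the strategy picks $j$ in
reply to some chain $H_1,\dotsc,H_l$ played after $\Pi$.
Let $\mathcal R\subseteq\cP$ be the least family that contains $K_\Pi$ and contains $H$
whenever $H'\in\mathcal R$, $H'\cap H\neq\emptyset$ and $(H',H)\notin Q$.
Put $R_\Pi:=\bigcup\mathcal R$.

If there were a point $b\in K_\Pi\cap B$, then I would win by playing the one-element
chains $[\{b\}]_k$ in all further rounds $k$.
If another member of $\mathcal R$ met $B$, there would be a chain with no consecutive
pair in $Q$, which is impossible. So $R_\Pi\cap B=\emptyset$.

Given $H$ and $z$, choose $H'\in\mathcal R$ containing $z$. As $H\notin\mathcal R$, we
have $(H',H)\in Q$. A round witnessing this has record $H$ and leads to the position
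$H'\cap H\ni z$.
\end{Proof}

Let $S\subseteq Z$ be non-empty. A history $\Pi'$ that extends or equals $\Pi$ is an
\emph{$S$-extension} of $\Pi$ if
\[
 E_k=[S]_k\ \text{ for }|\Pi|\le k<|\Pi'|\qquad\text{and}\qquad
 [S]_{|\Pi'|}\subseteq R_{\Pi'} .
\]
We call $S$ \emph{$(\Pi,n)$-safe} if $\Pi$ has an $S$-extension with at most $n$ rounds.
This depends on $S$ only through $T_n(S)$.
For safe $S$ we choose such an extension $\ext(\Pi,n,S)$, again depending on $S$ only
through $T_n(S)$.

\begin{Lemma}\label{l:safe}
Let $z\in R_\Pi$, $S_i\to z$ and $n_i\to\infty$.
Then $S_i$ is $(\Pi,n_i)$-safe for almost all $i$.
\end{Lemma}

\begin{Proof}
Otherwise we may pass to a subsequence such that no $S_i$ is $(\Pi,n_i)$-safe and such
that, for each $k$, the sequence $(T_k(S_i))_i$ is eventually constant.
Let $H^k$ be the eventual value of $[S_i]_k$.
By Lemma~\ref{l:hull} we have $z\in H^k$ for all $k$, and $H^k\to z$.

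Start with $\Pi':=\Pi$. As long as $H^{|\Pi'|}\not\subseteq R_{\Pi'}$, use
Lemma~\ref{l:region} to add a round with record $H^{|\Pi'|}$, keeping
$z\in R_{\Pi'}$. This cannot go on forever, since I would win the resulting play.
The final history is an $S_i$-extension of $\Pi$ with at most $n_i$ rounds for all
large $i$, a contradiction.
\end{Proof}

\begin{Proposition}\label{p:II}
If player II has a winning strategy, then some clopen set contains $a$ and is disjoint
from $B$.
\end{Proposition}

\begin{Proof}
Put $S(z,n,j):=\{p_n(z),\dotsc,p_j(z)\}$ for $j\ge n$. By Lemma~\ref{l:approx},
\begin{equation}\label{eq:segments}
 S(z_i,n_i,j_i)\to z\quad\text{whenever } z_i\to z\text{ and }j_i\ge n_i\to\infty .
\end{equation}
The empty history $\Pi_0$ satisfies $a\in R_{\Pi_0}$. By \eqref{eq:segments} and
Lemma~\ref{l:safe} there is therefore some $n_0$ such that $S(a,n_0,j)$ is
$(\Pi_0,n_0)$-safe for all $j\ge n_0$.

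We apply the following procedure to a point $z\in Z$. Its states are pairs $(\Pi,n)$,
and the initial state is $(\Pi_0,n_0)$.
In state $(\Pi,n)$ we look for the least $j\ge n$ such that $S(z,n,j)$ is not
$(\Pi,n)$-safe.
\begin{itemize}
\item If there is no such $j$, then $z$ is \emph{accepted}.
\item If $j=n$, then $z$ is \emph{rejected}.
\item If $j>n$, we move to the state $\big(\ext(\Pi,n,S(z,n,j-1)),\,j\big)$.
\end{itemize}
The point $a$ is accepted. We show that the accepted points form the desired set.

\medskip\noindent
\emph{Claim 1: Every point is accepted or rejected.}
Suppose that $z$ passes through infinitely many states $(\Pi_i,n_i)$.
Then $(n_i)_i$ is strictly increasing, and $\Pi_{i+1}$ is an $S_i$-extension of
$\Pi_i$, where $S_i:=S(z,n_i,n_{i+1}-1)\to z$.
If the numbers $|\Pi_i|$ are unbounded, we obtain an infinite play with records
$E_k=[S_{i(k)}]_k$, where $i(k)\to\infty$. By Lemma~\ref{l:hull}(a) it is won by I,
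which is impossible.
So $\Pi_i$ equals a fixed history $\Pi$ for all large $i$.
For these $i$ we have $[S_i]_{|\Pi|}\subseteq R_\Pi$, whence $z\in R_\Pi$ by
Lemma~\ref{l:hull}(b).
But the sets $S(z,n_i,n_{i+1})$ converge to $z$ and are not $(\Pi,n_i)$-safe.
This contradicts Lemma~\ref{l:safe}.

\medskip\noindent
\emph{Claim 2: The rejected points form an open set.}
Rejection of $z$ is determined by finitely many of the values $p_j(z)$, and each $p_j$
is locally constant.

\medskip\noindent
\emph{Claim 3: An accepted point is neither in $B$ nor a limit of rejected points.}
Let $z$ be accepted in state $(\Pi,n)$. The finite sets $T_n(S(z,n,j))$ decrease with
$j$; let $T$ be their eventual value.
For $m\in T$ the closed set $P_m$ contains all $p_j(z)$ with $j\ge n$, hence also $z$.
Consequently, if $S$ is $(\Pi,n)$-safe and $T_n(S)\subseteq T$, then
\begin{equation}\label{eq:inside}
 z\in[S]_n\subseteq[S]_{|\Pi'|}\subseteq R_{\Pi'}\qquad\text{for }\Pi':=\ext(\Pi,n,S).
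\end{equation}
Taking $S=S(z,n,j)$ with $j$ large, we see that $z\notin B$.

Now suppose that rejected points $z_i$ converge to $z$. For each $j$ we have
$p_j(z_i)=p_j(z)$ for almost all $i$.
So for large $i$ the procedure for $z_i$ reaches $(\Pi,n)$ and moves on to a state
$(\Pi'_i,j_i)$. Here $j_i\to\infty$, and $\Pi'_i=\ext(\Pi,n,S_i)$ for a set $S_i$ with
$T_n(S_i)\subseteq T$.
As $T$ has only finitely many subsets, we may assume that all $\Pi'_i$ equal one
history $\Pi'$. Then $z\in R_{\Pi'}$ by \eqref{eq:inside}.
Since $z_i$ is not accepted in state $(\Pi',j_i)$, some set $S(z_i,j_i,j'_i)$ is not
$(\Pi',j_i)$-safe. By \eqref{eq:segments} this contradicts Lemma~\ref{l:safe}.

\medskip\noindent
As $Z$ is sequential, the three claims prove the proposition.
\end{Proof}

\begin{Theorem}\label{th:dichotomy}
Let $Z$ be a QZ-space. Assume that $Z$ is Borel, or that $Z$ is projective and PD
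holds. Then for all $a\in Z$ and $B\subseteq Z$ exactly one of the following is true.
\begin{itemize}
\item[(a)] Some clopen set contains $a$ and is disjoint from $B$.
\item[(b)] There is a continuous $\phi\colon\WM\to Z$ with $\phi(0^\omega)=a$ and
 $\phi(y)\in B$ whenever $\nm{y}\ge1$.
\end{itemize}
\end{Theorem}

\begin{Proof}
The alternatives exclude each other by Proposition~\ref{p:M}(b).
The cases $B=\emptyset$ and $a\in B$ are trivial. In all other cases apply
Lemma~\ref{l:determined} and Propositions~\ref{p:I} and~\ref{p:II}.
\end{Proof}

\section{The main result}
\label{sec:main}

By a \emph{representation} we now mean a continuous surjection $\alpha\colon A\to\IR$
from a Hausdorff qcb-space $A$ of \emph{names}.
It is \emph{internal} if $A$ is a QZ-space. This covers every representation by a set
of Kleene-Kreisel functionals.
It is \emph{Borel} or \emph{projective} if $A$ is.
We write $\alpha\le\beta$ if $\alpha$ lifts along $\beta$, and $\alpha\equiv\beta$ if
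also $\beta\le\alpha$.

A \emph{realiser} of a partial function $F$ from $\IR^k$ to $\IR$, where $k\le\omega$,
is a lifting of $F\circ\alpha^k$ along $\alpha$.
We call $\alpha$ a \emph{field representation} if there are realisers for addition,
multiplication, the reciprocal of non-zero numbers, and the limit of sequences
$(t_n)_n$ with $|t_n-t_{n+1}|\le2^{-n}$.

Let $\gamma$ be the Cauchy representation. Its names are the $x\in\IQ^\IN$ with
$|x(n)-x(n+1)|\le2^{-n}$ for all $n$, topologised as a subspace of $\IQ^\IN$, and
$\gamma(x)$ is the limit. It is equivalent to the representation by streams of signed
digits \cite{Sch:survey}.

\begin{Lemma}\label{l:gamma}
A continuous function $g\colon Y\to\IR$ on a qcb-space lifts along $\gamma$ if, and only
if, for all $y\in Y$ and $\varepsilon>0$ the set
$\{y'\mid|g(y')-g(y)|<\varepsilon\}$ includes a clopen neighbourhood of $y$.
\end{Lemma}

\begin{Proof}
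Necessity holds because the names of $\gamma$ form a zero-dimensional space.
Conversely, as $Y$ is Lindel\"of, it can be partitioned into countably many clopen sets
on each of which $g$ varies as little as we please.
This yields locally constant $g_n\colon Y\to\IQ$ with $|g_n-g|\le2^{-n-1}$, and
$y\mapsto(g_n(y))_n$ is a lifting.
\end{Proof}

By Lemma~\ref{l:gamma} and Proposition~\ref{p:lifting}, both $\gamma$ and $\lambda$ are
internal field representations. Both have Polish spaces of names.
The norm of $\WM$ lifts along $\lambda$, but by Proposition~\ref{p:M}(b) not along
$\gamma$. Hence $\lambda\not\le\gamma$.

\begin{Lemma}\label{l:generate}
Let $\alpha$ be a field representation. Suppose that some $w\colon\WM\to\IR$ lifts along
$\alpha$ and that, for some $\varepsilon>0$, we have $w(0^\omega)=0$ and
$|w(y)|\ge\varepsilon$ whenever $\nm{y}\ge1$. Then $\lambda\le\alpha$.
\end{Lemma}

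\begin{Proof}
Let $\mathcal A$ be the set of all functions $\WL\to\IR$ that lift along $\alpha$.
It is an algebra containing the constants. It is closed under uniform limits and under
reciprocals of nowhere vanishing functions.

Let $x_0\in\WL$ and $\eta>0$. For $x\in\WL$ put $v_{-1}(x):=0$ and
\begin{align*}
 v_n(x)&:=2^{-n}\Big\lfloor2^n\min\big\{1,\max_{j\le n}d_j(x,x_0)/\eta\big\}\Big\rfloor,\\
 \psi(x)(n)&:=v_n(x)-v_{n-1}(x).
\end{align*}
The numbers $v_n(x)$ are non-decreasing and converge to $\min\{1,d(x,x_0)/\eta\}$.
So $\psi(x)$ is a point of $\WM$ with this norm.
The coordinates of $\psi$ are locally constant, so $\psi$ is continuous by
Proposition~\ref{p:M}(a).
Hence $f:=w\circ\psi$ lies in $\mathcal A$, vanishes at $x_0$, and satisfies
$|f(x)|\ge\varepsilon$ whenever $d(x,x_0)\ge\eta$.

The rest is a Stone-Weierstrass argument for Lindel\"of spaces, cf.\ \cite{HJ}.
The function $f^2/(1+f^2)\in\mathcal A$ takes values in $[0,1]$.
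By polynomial approximation, $\mathcal A$ contains its composite with any continuous
function on $[0,1]$. So some $u\in\mathcal A$ with $0\le u\le1$ is positive at $x_0$ and
vanishes outside the $\eta$-ball around $x_0$.
By the Lindel\"of property, every open subset of $\WL$ is the set on which some sum
$\sum_n2^{-n}u_n$ of such functions is positive. These sums lie in $\mathcal A$.

Let $g\colon\WL\to\IR$ be bounded and continuous, and let $\theta>0$.
Finitely many of the sets $U_j:=\{x\mid|g(x)-j\theta|<\theta\}$, $j\in\mathbb Z$, cover
$\WL$. For each of them choose a non-negative $u_j\in\mathcal A$ that is positive exactly
on $U_j$. Then $\sum_jj\theta u_j\big/\sum_ju_j\in\mathcal A$ is within $\theta$ of $g$.
Hence $g\in\mathcal A$.
In particular $\mathcal A$ contains $\lambda/(1+\lambda^2)$ and $1/(1+\lambda^2)$, and so
their quotient $\lambda$.
\end{Proof}

\begin{Theorem}\label{th:main}
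Let $\alpha$ be an internal field representation. Assume that $\alpha$ is Borel, or that
$\alpha$ is projective and PD holds. Then $\alpha$ is equivalent to exactly one of
$\gamma$ and $\lambda$.
\end{Theorem}

\begin{Proof}
By Proposition~\ref{p:lifting} we have $\alpha\le\lambda$.
We also have $\gamma\le\alpha$: replace each term of a $\gamma$-name by a fixed
$\alpha$-name of that rational number, and apply the realiser of the limit.

Suppose that $\alpha\not\le\gamma$. By Lemma~\ref{l:gamma} there are $a\in A$ and
$\varepsilon>0$ such that every clopen neighbourhood of $a$ meets
\[
 B:=\{b\in A\mid|\alpha(b)-\alpha(a)|\ge\varepsilon\}.
\]
Let $\phi\colon\WM\to A$ be given by Theorem~\ref{th:dichotomy}(b).
Then $w:=\alpha\circ\phi-\alpha(a)$ satisfies the hypothesis of Lemma~\ref{l:generate}.
Hence $\lambda\le\alpha$.
\end{Proof}

The assumptions of definability and determinacy cannot simply be omitted.

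\begin{Proposition}\label{p:sharp}
There is an internal field representation that is equivalent neither to $\gamma$ nor to
$\lambda$. Under the axiom of constructibility there is a projective one.
\end{Proposition}

\begin{Proof}
Let $Z$ be a Bernstein subset of $\WM\times2^\IN$, so that both $Z$ and its complement
meet every uncountable closed set.
By Proposition~\ref{p:M}(b), a closed set separating $\{0^\omega\}\times2^\IN$ from
$\{y\mid\nm{y}\ge1\}\times2^\IN$ meets every slice $\WM\times\{s\}$. So it is uncountable
and meets $Z$.
On the other hand, disjoint closed subsets of a separable metric space can be separated
by a closed set that avoids any given zero-dimensional subspace
\cite[Theorem 1.2.11]{Eng}.
Thus $Z$ is not zero-dimensional. By Lemma~\ref{l:gamma} some continuous
$g\colon Z\to\IR$ does not lift along $\gamma$.

Fix a countable base of $Z$ containing $\emptyset$ and $Z$.
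Let $(U_n,I_n)_n$ enumerate all pairs consisting of a basic open box in $Z^\IN$ and a
bounded open interval with rational end points.
For $(\vec z,c)\in Z^\IN\times\IN^\IN$ put $\alpha(\vec z,c):=t$ if the intervals
$I_{c(n)}$ with $\vec z\in U_{c(n)}$ all contain $t$ and include arbitrarily short ones.
On its domain, which is a QZ-space, $\alpha$ is continuous.
Every continuous $h\colon Z^\IN\to\IR$ equals $\alpha(\cdot,c)$, where $c$ lists the pairs
$(U,I)$ with $h[U]\subseteq I$.
So $\alpha$ is surjective and $g$ lifts along $\alpha$. Hence $\alpha\not\le\gamma$.

Every partial continuous $F$ from $\IR^k$ to $\IR$, $k\le\omega$, has a realiser.
Given names $(\vec z_j,c_j)$ for $j<k$, interleave the sequences $\vec z_j$.
Whenever finitely many pairs $(U^j,I^j)$ listed by the respective $c_j$ are such that $F$
maps the box determined by the $I^j$ into $I$, list $(U,I)$, where $U$ interleaves the
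boxes $U^j$. Padding with pairs $(\emptyset,I)$ makes this list continuous in the $c_j$.
So $\alpha$ is a field representation.

Suppose that $\lambda=\alpha\circ\phi$ with $\phi$ continuous.
Each $Z$-coordinate of $\phi$ has as its range an analytic subset of a Bernstein set,
hence a countable set. So the range of $\phi$ is zero-dimensional, and
Lemma~\ref{l:gamma} gives $\lambda\le\gamma$, which is false.

Under the axiom of constructibility, the usual construction of $Z$ along the $\Delta^1_2$
well-ordering of the reals yields a projective set. Then $\alpha$ is projective.
\end{Proof}

\section{An application in Computable Analysis}
\label{sec:application}

We consider the finite types built from $\nat$ and $\real$ by $\times$ and $\to$.
Let $\Rk{\sigma}$ be the interpretation of $\sigma$ in $\QCB$, starting from $\IN$ and
$\IR$.

A representation $\alpha\colon A\to\IR$ determines spaces of names $A_\sigma$ and
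surjections $\alpha_\sigma\colon A_\sigma\to\Rak{\sigma}$ onto sets of functionals.
We put $\alpha_\nat:=\id_\IN$ and $\alpha_\real:=\alpha$, and treat products
componentwise.
The space $A_{\sigma\to\tau}$ is the subspace of $A_\tau^{A_\sigma}$ consisting of all
$\phi$ for which some $F\colon\Rak{\sigma}\to\Rak{\tau}$ satisfies
$F\circ\alpha_\sigma=\alpha_\tau\circ\phi$.
We put $\alpha_{\sigma\to\tau}(\phi):=F$ and let $\Rak{\sigma\to\tau}$ be the set of all
these $F$.
Equivalent representations give the same sets, because translations pass to function
types by pre- and post-composition.

This recursion computes products and exponentials in the category $\Equ$ of equilogical
spaces, which is the setting of \cite{BES}. We recall why.
For a Hausdorff qcb-space $A$ there is a quotient map $q_A\colon X_A\to A$ with $X_A$
countably based, along which all continuous maps from countably based spaces lift
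\cite{MS}.
One can take as points over $x$ the sets of pseudobase elements that form a network at
$x$, with the Scott topology.
Then any two points over $x$ have an upper bound over $x$, namely their union.
So for countably based $W$ and Hausdorff $A'$, continuous maps $W\times X_A\to A'$ factor
through $W\times A$ and correspond to continuous maps $W\to A'^{\,A}$.
Hence the equilogical spaces $(X_{A_\sigma},\ker(\alpha_\sigma\circ q_{A_\sigma}))$ have
the required universal properties.
In particular $\id_\IR$ generates the extensional hierarchy, which consists of the sets
$\Rk{\sigma}$, and $\gamma$ generates the intensional hierarchy.

\begin{Theorem}\label{th:coincidence}
For every internal representation $\alpha$ the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha\equiv\lambda$.
\item[(b)] $\Rak{\sigma}=\Rk{\sigma}$ for all finite types $\sigma$.
\item[(c)] $\Rak{\sigma}=\Rk{\sigma}$ for $\sigma=((\nat\to\nat)\to\nat)\to\real$.
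\end{itemize}
If $\alpha$ is a field representation, they are also equivalent to:
\begin{itemize}
\item[(d)] The norm of $\WM$ lifts along $\alpha$.
\end{itemize}
\end{Theorem}

\begin{Proof}
(a)$\Rightarrow$(b).
We follow the usual pattern for admissible representations of function spaces
\cite{MS,Sch:survey}, with QZ-spaces as test spaces.
Call a continuous map \emph{universal} if all continuous maps from QZ-spaces into its
codomain lift along it. A universal map is surjective and lifts convergent sequences.
All $A_\sigma$ are QZ-spaces. We show by induction that $\Rak{\sigma}=\Rk{\sigma}$ and
that $\alpha_\sigma\colon A_\sigma\to\Rk{\sigma}$ is universal.
For $\real$ this is Proposition~\ref{p:lifting}. The cases of $\nat$ and of products are
clear.

Consider $\sigma\to\tau$. Let $\phi_i\to\phi$ in $A_{\sigma\to\tau}$, with induced
functions $F_i$ and $F$, and let $x_i\to x$ in $\Rk{\sigma}$.
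Lift the latter sequence to $u_i\to u$ in $A_\sigma$. Then
\[
 F_i(x_i)=\alpha_\tau(\phi_i(u_i))\to\alpha_\tau(\phi(u))=F(x).
\]
For constant $(\phi_i)_i$ this shows that $F$ is continuous. In general it shows that
$\alpha_{\sigma\to\tau}$ is continuous.
Now let $Z$ be a QZ-space and let $g\colon Z\to\Rk{\sigma\to\tau}$ be continuous.
The map $(z,u)\mapsto g(z)(\alpha_\sigma(u))$ is continuous on the QZ-space
$Z\times A_\sigma$, so it lifts along $\alpha_\tau$.
The transpose of this lifting is a continuous map $Z\to A_{\sigma\to\tau}$ that lifts $g$.
So $\alpha_{\sigma\to\tau}$ is universal, and in particular surjective.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a).
At types built from $\nat$ alone, $\alpha_\sigma$ is the identity.
So (c) says that every continuous function $\INNN\to\IR$ lifts along $\alpha$.
As $\WL$ is a retract of $\INNN$, we get $\lambda\le\alpha$.
The converse reduction is Proposition~\ref{p:lifting}.

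Finally, (a) implies (d) by Proposition~\ref{p:lifting}, and (d) implies (a) for field
representations by Lemma~\ref{l:generate}.
\end{Proof}

Theorem~\ref{th:coincidence} needs no assumption of definability.
Composing $\lambda$ with the retraction of Proposition~\ref{p:retract} gives an equivalent
\emph{total} representation $\INNN\to\IR$. So the extensional hierarchy is obtained by
imposing an equivalence relation on the continuous functionals of type $2$.
Type $1$ does not suffice, since by Lemma~\ref{l:gamma} every representation with names in
$\IN^\IN$ reduces to $\gamma$.
Part (d) shows that the counterexample of \cite{Sch} is the only one that matters: an
internal field representation that realises it realises every continuous functional of
every finite type.

\begin{Theorem}
Let $\alpha\colon A\to\IR$ be an internal field representation. Assume that $\alpha$ is
Borel, or that $\alpha$ is projective and PD holds. Then exactly one of the following is
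true.
\begin{itemize}
\item[(a)] $\alpha$ generates the intensional hierarchy at all finite types, and for every
 $\varepsilon>0$ there is a locally constant $q\colon A\to\IQ$ with
 $|q-\alpha|\le\varepsilon$.
\item[(b)] $\alpha$ generates the extensional hierarchy at all finite types, and for no
 $\varepsilon>0$ is there such a map $q$.
\end{itemize}
\end{Theorem}

\begin{Proof}
We apply Theorem~\ref{th:main}. If $\alpha\equiv\gamma$, then (a) is clear.
If $\alpha\equiv\lambda$, the hierarchy is the extensional one by
Theorem~\ref{th:coincidence}. Suppose that in this case $q$ exists for some $\varepsilon$.
Let $\phi$ lift $y\mapsto4\varepsilon\nm{y}$ along $\alpha$.
Then $\{y\in\WM\mid q(\phi(y))\le\varepsilon\}$ is a clopen neighbourhood of $0^\omega$ on
which $\nm{y}\le1/2$. This contradicts Proposition~\ref{p:M}(b).
\end{Proof}

So a coding of the real field of this kind either lets continuous functionals read off
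rational approximations, as streams do, or it realises all continuous functionals, as the
primitive reals do. It always does one of the two, and never both.

\end{document}
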